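\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\TRM}{\mathsf{TRM}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}

\begin{document}
\title{Tensor Reed-Muller Codes: Achieving Capacity with\\ Linear Decoding Time and Optimal Error Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Tensor Reed-Muller code is a product $\RM(r_1,m_1)\otimes\dots\otimes\RM(r_t,m_t)$. Abbe, Sandon and Sprumont proved that such codes reach the capacity of the binary symmetric channel, either in time $O(n\log\log n)$ with error probability $n^{-\omega(\log n)}$ (for $t=3$), or in time $O(n\log n)$ with error probability $2^{-n^{\frac12-\frac1{2(t-2)}-o(1)}}$ (for $t\geq4$).

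For every finite binary memoryless symmetric channel and every rate below its capacity, we give an explicit code with $t=3$ and minimum distance $d=n^{1/2\pm o(1)}$, together with a deterministic decoder such that:
\begin{itemize}
\item The worst-case decoding time is $O(n)$.
\item The error probability is $Z^{(1\pm o(1))d}$, where $Z$ is the Bhattacharyya parameter of the channel. Maximum-likelihood decoding has the same exponent.
\end{itemize}
The main tool is a linear-time algorithm that corrects $d_{\min}/\mathrm{polylog}(n)$ adversarial errors in any Reed-Muller code. It shortens the received word using an expander whose edges are given by automorphisms of the code.
\end{abstract}

\section{Introduction}

A codeword of the Reed-Muller code $\RM(r,m)$ \cite{Mul54,Ree54} is the table of values of a polynomial of degree at most $r$ on $\F_2^m$. These codes achieve capacity under maximum-likelihood (ML) decoding \cite{KKM17,RP24,AS23}, but no efficient decoder is known to do so at constant rate. Abbe, Sandon and Sprumont \cite{ASS26} showed that quasilinear decoding up to capacity becomes possible for the \emph{Tensor Reed-Muller codes}
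\[
\TRM(r_1,m_1;\dots;r_t,m_t)=\RM(r_1,m_1)\otimes\dots\otimes\RM(r_t,m_t).
\]
Their result trades running time and number of factors against error probability. We show that three factors suffice to make the running time and the error exponent optimal simultaneously. Below, $I(W)$ is the capacity of a binary memoryless symmetric (BMS) channel $W$ and $Z$ is its Bhattacharyya parameter. For the binary symmetric channel $\mathrm{BSC}(p)$ they equal $1-h(p)$ and $2\sqrt{p(1-p)}$.

\begin{theorem}\label{thm:main}
Fix a BMS channel $W$ with finite output alphabet and a rate $R$ with $0<R<I(W)<1$. For every large $n=2^m$ there is an explicit code $\TRM(r_1,m_1;r_2,m_2;r_3,m_3)$ of length $n$, rate $R+o(1)$ and minimum distance $d=n^{1/2\pm o(1)}$ such that:
\begin{enumerate}
\item There is a deterministic decoder with worst-case runtime $O(n)$ that recovers each codeword sent over $W$, except with probability at most $Z^{(1-o(1))d}=2^{-n^{1/2\pm o(1)}}$.
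\item Every decoder, whatever its runtime, fails on a uniformly random codeword with probability at least $Z^{(1+o(1))d}$.
\end{enumerate}
\end{theorem}

The exponent $1/2$ cannot be increased by another choice of factors, since every Tensor Reed-Muller code of constant rate has distance at most $n^{1/2+o(1)}$. The runtime includes all preprocessing, and it is not obtained by operating on many code bits packed into one machine word. The hidden constants are very large, so the result is purely asymptotic.

We do not obtain polynomial time with fewer than three factors. For $t=2$ we reach the optimal exponent in quasipolynomial time, and we identify an obstacle to doing better (Section~\ref{sec:two}).

The linear runtime rests on a decoder for adversarial errors that applies to all Tensor Reed-Muller codes, including ordinary Reed-Muller codes.

\begin{theorem}\label{thm:adv}
There is an absolute constant $\kappa_0$ such that every Tensor Reed-Muller code $C$ of length $n\geq4$ can be decoded from $\lfloor d_{\min}(C)/(\log n)^{\kappa_0}\rfloor$ adversarial errors in deterministic time $O(n)$.
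\end{theorem}

\subsection{Previous Work}

Reed-Muller codes were shown to achieve capacity on the erasure channel in \cite{KKM17}, and on all BMS channels for the bit error in \cite{RP24}. The block error was settled by Abbe and Sandon; see \cite{Pfi26} for a recent short proof. The following consequence of their theorem is the only deep result that we use.

\begin{theorem}[\cite{AS23}, Theorem 1]\label{thm:AS}
Let $W$ be a BMS channel. For any sequence of Reed-Muller codes whose lengths tend to infinity and whose rates tend to a limit below $I(W)$, the block error probability of ML decoding over $W$ tends to $0$.
\end{theorem}

For products, Pfister and Reeves \cite{PR25} prove that two Reed-Muller factors achieve capacity under optimal decoding, and Pfister, Sprumont and Z\'emor \cite{PSZ26} prove that tensoring preserves erasure capacity under a mild distance condition. Neither gives an efficient decoder for errors. The best efficient result we know of is the one that we improve.

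\begin{theorem}[\cite{ASS26}]\label{thm:ASS}
For $R<1-h(p)$ there are Tensor Reed-Muller codes of rate $R\pm o(1)$ with the following guarantees on $\mathrm{BSC}(p)$. With $t=3$, the runtime is $O(n\log\log n)$ and the error probability is $n^{-\omega(\log n)}$. With $t\geq4$, the runtime is $O(n\log n)$ and the error probability is $2^{-n^{\frac12-\frac1{2(t-2)}-o(1)}}$.
\end{theorem}

We keep the architecture of \cite{ASS26}: a very short factor decoded by table look-up, an intermediate factor of rate $1-o(1)$, and a long factor. Applying the classical recursive decoder \cite{SB95,Dum04} to the long factor would already give error $2^{-n^{1/2-o(1)}}$ with $t=3$, in time $O(n\log n)$. The substance of Theorem~\ref{thm:main} is therefore the linear runtime and the exact exponent. That recursive decoder corrects half the minimum distance in time $O(n\min\{r,m-r\})$, and we know of no earlier linear-time algorithm for Reed-Muller codes of constant rate.

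Outside this family, expander codes achieve the capacity of the BSC in linear time with exponentially small error \cite{BZ02}. Polar codes have error probability $2^{-n^{1/2\pm o(1)}}$ in time $O(n\log n)$ \cite{HMTU13}, and pruned polar codes achieve capacity in time $O(n\log\log n)$ \cite{WD19}.

\subsection{Proof Techniques}

To obtain the exponent, each stage of our decoder passes on a reliability along with each bit, as in Forney's generalized minimum distance decoding \cite{For66}. The first stage produces an effective Bhattacharyya parameter of about $Z^{d_1}$, where $d_i$ is the distance of the $i$-th factor. A later factor of length $N$ and distance $d$ turns a parameter $\zeta$ into about $(N\zeta)^d$. The lengths are chosen so that the loss $N$ is negligible, which leads to $Z^{d_1d_2d_3}$. Doing this directly costs $\Theta(n\log n)$.

To remove the logarithm, we compress before decoding. Place the bits of a noisy codeword on the edges of a bipartite expander and compute a short syndrome at every vertex. This halves the length in linear time, and a sparse error can be recovered from its compressed version \cite{SS96,Zem01}. In general the compression would destroy the codeword. Our key observation is that if the expander is made of \emph{affine} permutations of $\F_2^{2k}$, then the compressed word consists of noisy Reed-Muller codewords again. After $\log\log n$ rounds, whose costs decrease geometrically as in Spielman's codes \cite{Spi96}, the classical decoder becomes affordable. The expander is of Margulis type \cite{Mar73}, and we analyze it by the argument of Shalom and Kassabov \cite{Sha99,Kas07}. Expanders with low-degree neighbor functions were used for cryptanalysis in \cite{OST19,BLRS26}.

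This fast decoder loses a polylogarithmic factor in the number of errors, which by itself would spoil the exponent. However, the errors left by the first two stages are so few in total that only a tiny fraction of the long lines of the tensor can be out of its reach. A second use of the compression, this time across lines, finds those lines in linear time. The slow decoder is run only on them.

\section{Notation and Preliminaries}

Logarithms are in base $2$, $h$ is the binary entropy function, $|v|$ is the Hamming weight of $v$, and $\Phi$ is the standard normal distribution function.

Time is measured on a random-access machine with unit-cost arithmetic, shifts and XOR on $O(\log n)$-bit integers. Such integers hold addresses, counters and reliabilities. Received symbols and code bits are handled one at a time, and a table look-up indexed by $N$ symbols is charged $O(N)$ steps. An algorithm whose input comes with a promise is always run with a clock, so that it meets its time bound on all inputs (with an arbitrary output when the promise fails). Decoders return the codeword; we make no claim about encoding time.

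We use two standard facts; see \cite{McD89} and \cite{HLW06}.

\begin{lemma}[Tail bounds]\label{lem:tail}
\begin{enumerate}[(a)]
\item Among $N$ independent events of probability at most $\varepsilon$ each, at least $k>0$ occur with probability at most $\min\{N\varepsilon,\,eN\varepsilon/k\}^k$.
\item Let $g$ be a function of $N$ independent variables that changes by at most $1$ when one variable changes. Then each of $\Pr[g\geq\E g+s]$ and $\Pr[g\leq\E g-s]$ is at most $e^{-2s^2/N}$, for all $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Expander mixing]\label{lem:mix}
Let $g_1,\dots,g_\Delta$ be permutations of a finite set $\X$, and suppose that the operator $f\mapsto\frac1\Delta\sum_uf\circ g_u$ has norm at most $\lambda$ on functions of mean zero. Then for all $A,A'\subseteq\X$,
\[
\big|\{(u,x):x\in A,\ g_u(x)\in A'\}\big|\leq\Delta\Big(\frac{|A||A'|}{|\X|}+\lambda\sqrt{|A||A'|}\Big).
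\]
\end{lemma}

\subsection{Channels}

Throughout, $W$ is a fixed channel from $\F_2$ to a finite set $\Y$, with an involution $\sigma$ of $\Y$ such that $W(y|1)=W(\sigma y|0)$. For words we write $W(y|c)=\prod_iW(y_i|c_i)$. We assume $0<I(W)<1$, so that
\[
Z:=\sum_{y\in\Y}\sqrt{W(y|0)W(y|1)}
\]
lies in $(0,1)$. If $Y$ is the output on input $c$, then $\E\sqrt{W(Y|c')/W(Y|c)}=Z^{|c+c'|}$. The decoder of Theorem~\ref{thm:main} needs the transition probabilities only to $O(\log\log n)$ bits of precision.

\subsection{Reed-Muller Codes}

We identify polynomials with their evaluation vectors. The code $\RM(r,\mu)$ has length $2^\mu$ and distance $2^{\mu-r}$, and it is invariant under affine permutations of $\F_2^\mu$. For $0<r<\mu$, its codewords are the pairs $(u,u+v)$ with $u\in\RM(r,\mu-1)$ and $v\in\RM(r-1,\mu-1)$. The \emph{syndrome} of a word is the list of its coefficients of degree greater than $r$. It is a linear function of the word, it vanishes exactly on the code, and the fast M\"obius transform computes it in time $O(\mu2^\mu)$.

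The rate of $\RM(r,\mu)$ is the probability that $\mu$ fair coins show at most $r$ heads. Hence consecutive rates differ by $O(1/\sqrt\mu)$, and if the rates tend to $\rho\in(0,1)$ then
\begin{equation}\label{eq:clt}
r=\frac\mu2+\big(\Phi^{-1}(\rho)+o(1)\big)\frac{\sqrt\mu}{2}.
\end{equation}

\subsection{Tensor Reed-Muller Codes}

An \emph{$i$-line} of a $2^{m_1}\times\dots\times2^{m_t}$ tensor is obtained by fixing all indices except the $i$-th. The code $\TRM(r_1,m_1;\dots;r_t,m_t)$ consists of the binary tensors whose $i$-lines lie in $\RM(r_i,m_i)$ for all $i$. Lengths, rates and distances multiply. Thus, with $m=\sum_im_i$,
\begin{equation}\label{eq:sub}
\TRM(r_1,m_1;\dots;r_t,m_t)\subseteq\RM\Big(\sum_ir_i,\,m\Big),\quad\text{and both codes have distance }2^{m-\sum_ir_i}.
\end{equation}
In particular, a Tensor Reed-Muller code of rate at least a constant $R>0$ has distance at most $2^{m/2+O(\sqrt m)}$.

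\section{Helpful Lemmas}

This section treats a single factor. The lemmas are variations on known arguments, and we prove them in the form needed later.

A \emph{soft word} is a binary word $y$ together with integer \emph{reliabilities} $\beta_i\geq0$. The \emph{score} of position $i$ against a word $c$ is $s_i(c):=(-1)^{y_i+c_i}\beta_i$. For a code of distance $d$, define
\[
\phi(c):=\min_{|T|\geq d}\ \sum_{i\in T}s_i(c),
\]
where $T$ ranges over sets of positions. This quantity can be computed by sorting the scores. The first lemma analyzes the recursive decoder of \cite{SB95,Dum04}.

\begin{lemma}\label{lem:soft}
Let $C=\RM(r,\mu)$ with $\mu\geq1$ have length $N$ and distance $d$.
\begin{enumerate}[(a)]
\item There is an $O(N\log N)$-time algorithm that maps each soft word to a codeword, and that returns $c$ whenever $c\in C$ and $\phi(c)>0$. In particular, with all reliabilities equal to $1$, it corrects fewer than $d/2$ errors.
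\item If the scores $s_i(c)$ are independent and $\E2^{-s_i(c)/2}\leq\zeta\leq\frac1{2N}$ for all $i$, then $\E2^{-\phi(c)/2}\leq2(N\zeta)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent the soft word by the integers $\lambda_i=(-1)^{y_i}\beta_i$. If $r=\mu$, output $y$; this is correct because $\phi(c)>0$ makes every score positive. If $r=0$, output the constant word given by the sign of $\sum_i\lambda_i$.

Otherwise write $c=(u,u+v)$, and split $\lambda$ and the scores into halves $\lambda^0,\lambda^1$ and $s^0,s^1$. First decode the soft word
\[
\lambda_i^-=\operatorname{sgn}(\lambda_i^0\lambda_i^1)\min\{|\lambda_i^0|,|\lambda_i^1|\}
\]
in $\RM(r-1,\mu-1)$, which has distance $d$. By inspection of the signs, its score against $v$ at position $i$ is at least $\min\{s_i^0,s_i^1\}$. So any $d$ or more of these scores have positive sum, and $v$ is found by induction. Next decode $\lambda_i^+=\lambda_i^0+(-1)^{v_i}\lambda_i^1$ in $\RM(r,\mu-1)$, which has distance $d/2$. Its scores against $u$ are $s_i^0+s_i^1$, so any $d/2$ or more of them have positive sum, and $u$ is found. Each level of the recursion costs $O(N)$.

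(b) We have $2^{-\phi(c)/2}\leq\sum_{|T|\geq d}\prod_{i\in T}2^{-s_i(c)/2}$, and the expectation of the right side is at most $\sum_{k\geq d}(N\zeta)^k$.
\end{proof}

The next three lemmas concern a sequence of codes $C=\RM(r,\mu)$ with $\mu\to\infty$ whose rates tend to some $R_1\in(0,I(W))$. We write $N=2^\mu$ and $d=2^{\mu-r}$, so that $d=N^{1/2\pm o(1)}$ by \eqref{eq:clt}, and we take $\mu$ large enough. We begin with the counting argument of Kaufman, Lovett and Porat \cite{KLP12}.

\begin{lemma}\label{lem:weights}
For $d\leq w\leq N^{0.9}$, the code $C$ has at most $2^{w/\mu^2}$ codewords of weight at most $w$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor\log(N/w)\rfloor-2$, so that $0.1\mu-3\leq\ell\leq r$ and $2^{\mu-\ell}\leq8w$. For $f\in C$ and an $\ell$-dimensional subspace $V$, let $f_V(x)=\sum_{v\in V}f(x+v)$. In coordinates where $V$ is spanned by the first $\ell$ basis vectors, $f_V$ is the coefficient of $x_1\cdots x_\ell$ in $f$. It is thus a polynomial of degree at most $r-\ell$ in $\mu-\ell$ variables. Since $\frac{\mu-\ell}2-(r-\ell)\geq0.04\mu$, Lemma~\ref{lem:tail}(b) shows that these polynomials form a space of dimension at most $8we^{-0.003\mu}$. There are at most $2^{\mu^2}$ choices of $V$.

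Suppose that $|f|\leq w$ and that $V$ is uniformly random. For each $x$, we have $f_V(x)\neq f(x)$ only if $f(x+v)=1$ for some nonzero $v\in V$, and this has probability at most $w2^\ell/N\leq1/4$. The majority over $8\mu+1$ independent subspaces therefore differs from $f(x)$ with probability less than $e^{-\mu}<1/N$. So $f$ is the pointwise majority of some $8\mu+1$ functions of the form $f_V$. The logarithm of the number of such $f$ is at most $(8\mu+1)(\mu^2+8we^{-0.003\mu})$, which is at most $w/\mu^2$ because $w\geq d$.
\end{proof}

Distant codewords are handled by the blowing-up method \cite{AGK76}. Splitting codewords into near and far ones follows \cite{KKM16,AS23}.

\begin{lemma}\label{lem:far}
Let $Y$ be the output of $W$ on input $c\in C$, and let
\[
q:=\sum_{c'\in C:\ |c+c'|>N^{0.9}}W(Y|c')\ \Big/\ \sum_{c'\in C}W(Y|c').
\]
Then $\E q\leq4e^{-N^{0.6}}$.
\end{lemma}

\begin{proof}
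By symmetry the law of $q$ does not depend on $c$, so we may send a uniformly random codeword $X$. Let $Q$ be the channel on $\Y$ that replaces its input by a uniform symbol with probability $\delta$. Let $W'$ be $W$ followed by $Q$, and let $Y'$ be the result of passing $Y$ through $Q$. We fix $\delta>0$ so small that the BMS channel $W'$ has capacity above $R_1$.

We first obtain a short list from $Y'$. Let $G_c$ be the set of outputs for which $c$ is the unique most likely codeword under $W'$. These sets are disjoint. The probability $\Pr[Y'\notin G_c\mid X=c]$ does not depend on $c$ and is at most twice the ML error probability, so it is at most $1/2$ by Theorem~\ref{thm:AS}. Given $X=c$, apply Lemma~\ref{lem:tail}(b) to the Hamming distance $g$ from $Y'$ to $G_c$. The lower tail gives $\E g\leq\sqrt N$, and the upper tail then gives $\Pr[g>N^{0.8}]\leq e^{-N^{0.6}}$. Hence the list
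\[
\mathcal L(Y'):=\{c\in C:\ Y'\text{ is within distance }N^{0.8}\text{ of }G_c\}
\]
contains $X$ except with probability $e^{-N^{0.6}}$. By disjointness, its size is at most that of a Hamming ball of radius $N^{0.8}$, hence at most $(N|\Y|)^{N^{0.8}}$.

We now use $Y$ to choose from the list. Given $X$ and $Y'$, the symbols $Y_i$ are independent with laws $V_{Y'_i}(\cdot|X_i)$, where $V_{y'}(y|x)=W(y|x)Q(y'|y)/W'(y'|x)$. All entries of $Q$ are positive, so $V_{y'}(\cdot|0)=V_{y'}(\cdot|1)$ would force $W(\cdot|0)=W(\cdot|1)$. Therefore
\[
\varrho:=\max_{y'}\sum_y\sqrt{V_{y'}(y|0)V_{y'}(y|1)}<1.
\]
Let $\tilde X$ be an element $c'$ of $\mathcal L(Y')$ maximizing $\prod_iV_{Y'_i}(Y_i|c'_i)$, chosen arbitrarily in $C$ if the list is empty. Given $X$ and $Y'$, a fixed $c'$ does at least as well as $X$ with probability at most $\varrho^{|X+c'|}$. Consequently
\[
\Pr\big[|\tilde X+X|>\tfrac12N^{0.9}\big]\leq e^{-N^{0.6}}+(N|\Y|)^{N^{0.8}}\varrho^{N^{0.9}/2}\leq2e^{-N^{0.6}}.
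\]
Finally, draw $X^*$ from the posterior of $X$ given $Y$, independently of $(X,Y')$ given $Y$. Then $(X^*,Y,Y')$ has the same law as $(X,Y,Y')$, so the last bound also holds for $X^*$. The triangle inequality gives $\E q=\Pr[|X+X^*|>N^{0.9}]\leq4e^{-N^{0.6}}$.
\end{proof}

These two estimates give the table used for the shortest factor.

\begin{lemma}\label{lem:table}
There are an integer $B=\Theta(d)$ and a map $D_1:\Y^N\to C\times\{0,\dots,B\}$, whose table can be built in time $2^{O(N)}$, with the following property. Send any $c\in C$, write $D_1(Y)=(\hat c,\beta)$, and set $s=\beta$ if $\hat c=c$ and $s=-\beta$ otherwise. Then
\[
\Pr[s<B]\leq Z^{d/(2\mu)}\qquad\text{and}\qquad\E2^{-s/2}\leq3Z^{d(1-1/\mu)}.
\]
\end{lemma}

\begin{proof}
Choose $B$ with $Z^{d(1-1/\mu)}\leq2^{-B/2}\leq2Z^{d(1-1/\mu)}$. Compute likelihoods using rational approximations of the transition probabilities that are accurate within a factor $2^{1/(2N)}$, so that log-likelihood ratios of words are off by at most $1$. Let $\hat c$ be a codeword of largest computed likelihood. Let $\gamma\in[0,\infty]$ be the logarithm of the ratio of the two largest computed likelihoods, and set $\beta=\min\{B,\lfloor\gamma\rfloor\}$.

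Put $\Lambda=\sum_{c'\neq c}W(Y|c')/W(Y|c)$. If $\hat c=c$ then $\gamma\geq-\log\Lambda-1$, and if $\hat c\neq c$ then $\gamma\leq\log\Lambda+1$. In both cases,
\[
s<B\quad\Longrightarrow\quad2^{-s/2}\leq\min\{2\sqrt\Lambda,\,2^{B/2}\}.
\]
Write $\Lambda=\Lambda_\near+\Lambda_\far$ according to whether $|c+c'|\leq N^{0.9}$. With $q$ as in Lemma~\ref{lem:far}, we have $\Lambda_\far=\frac q{1-q}(1+\Lambda_\near)$. So $q\leq1/2$ implies $\Lambda\leq2\Lambda_\near+2q$, and
\[
\xi:=\E\big[2^{-s/2}\mathbf 1\{s<B\}\big]\leq2\sqrt2\,\E\sqrt{\Lambda_\near}+2\sqrt2\,\E\sqrt q+2^{B/2}\Pr[q>1/2].
\]
By Lemma~\ref{lem:far} and $d=o(N^{0.6})$, the last two terms are $o(Z^d)$. Subadditivity of the square root and Lemma~\ref{lem:weights} give
\[
\E\sqrt{\Lambda_\near}\leq\sum_{w\geq d}\big(2^{1/\mu^2}Z\big)^w=O\big(2^{d/\mu^2}Z^d\big).
\]
Hence $\xi\leq Z^{d(1-1/(2\mu))}$. The claims follow from $\Pr[s<B]\leq2^{B/2}\xi$ and $\E2^{-s/2}\leq2^{-B/2}+\xi$.
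\end{proof}

We close with the classical two-codeword converse.

\begin{lemma}\label{lem:lower}
For any binary linear code of minimum distance $d$, every decoder fails on a uniformly random codeword with probability at least $Z^d2^{-O(\sqrt d)}$.
\end{lemma}

\begin{proof}
Partition the code into pairs $\{c,c+w\}$, where $w$ is a fixed codeword of weight $d$. Within a pair, the two failure probabilities sum to at least
\[
\sum_{y\in\Y^d}\min\{W(y|0^d),W(y|1^d)\}=Z^d\,\E\,2^{-|L_1+\dots+L_d|/2}.
\]
Here the $L_i$ are independent copies of $\log\frac{W(y|0)}{W(y|1)}$, with $y$ drawn with probability $\sqrt{W(y|0)W(y|1)}/Z$. They are bounded and symmetric, so $\E|L_1+\dots+L_d|=O(\sqrt d)$. Jensen's inequality finishes the proof.
\end{proof}

\section{Decoding Reed-Muller Codes from Adversarial Errors}

We now build the compression map and prove Theorem~\ref{thm:adv}. The first step is an expander consisting of affine maps. The proof specializes the argument of \cite{Sha99,Kas07}.

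\begin{lemma}\label{lem:exp}
There is a constant $\Delta\geq64$, a power of two, with the following property. For every $k\geq1$ there are affine permutations $g_1,\dots,g_\Delta$ of $\X=\F_2^{2k}$ that satisfy the hypothesis of Lemma~\ref{lem:mix} with $\lambda=2^{-8}$. Each of them, and each inverse, is computable with $O(1)$ operations on $O(k)$-bit integers.
\end{lemma}

\begin{proof}
Identify $\X$ with pairs $(x,y)$ of elements of $\F_2[z]/(z^k)$, and consider the six affine involutions
\[
(x+y,y),\quad(x+zy,y),\quad(x,y+x),\quad(x,y+zx),\quad(x+1,y),\quad(x,y+1).
\]
Let $f:\X\to\mathbb R$ have mean zero and $\|f\|^2:=\E f^2=1$. Let $\varepsilon$ be the largest value of $\|f\circ g-f\|$ over these six maps. We claim that $\varepsilon>1/11$.

The characters of $\X$ are $\chi_{a,b}(x,y)=(-1)^{\pi(ax+by)}$, where $\pi$ extracts the coefficient of $z^{k-1}$. The squared Fourier coefficients of $f$ define a probability measure $\nu$ on the nonzero pairs $(a,b)$. The four linear maps permute the characters, sending $(a,b)$ to
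\[
(a,b+a),\quad(a,b+za),\quad(a+b,b),\quad(a+zb,b)
\]
respectively. By Parseval and Cauchy--Schwarz, each of these permutations changes the measure of any set by at most $2\varepsilon$.

View $a$ and $b$ as polynomials of degree less than $k$, with $\deg0=-\infty$. Let $U$ be the set of pairs where one of them has degree $k-1$. The two translations negate $\chi_{a,b}$ exactly when $\deg a=k-1$ and when $\deg b=k-1$, respectively. Hence $\nu(U)\leq\varepsilon^2/2$. Partition the nonzero pairs into $P_>$, $P_=$ and $P_<$ by comparing $\deg a$ with $\deg b$. The map $(a,b+za)$ sends $(P_>\cup P_=)\setminus U$ into $P_<$, and $(a+zb,b)$ sends $(P_<\cup P_=)\setminus U$ into $P_>$. Thus
\[
\nu(P_>)+\nu(P_=)\leq\nu(P_<)+2\varepsilon+\tfrac{\varepsilon^2}2\qquad\text{and}\qquad\nu(P_<)+\nu(P_=)\leq\nu(P_>)+2\varepsilon+\tfrac{\varepsilon^2}2.
\]
Adding these gives $\nu(P_=)\leq2\varepsilon+\varepsilon^2/2$. Moreover $(a,b+a)$ sends $P_>$ into $P_=$, and $(a+b,b)$ sends $P_<$ into $P_=$. So $1\leq3\nu(P_=)+4\varepsilon\leq10\varepsilon+\frac32\varepsilon^2$, which proves the claim.

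Add ten copies of the identity to the six maps, and let $\mathcal A$ be the operator averaging over all sixteen. It is symmetric and positive semidefinite, and
\[
\langle f,\mathcal Af\rangle=1-\frac1{32}\sum_g\|f\circ g-f\|^2\leq1-\frac1{3872}.
\]
Fix $j\geq2$ with $(1-1/3872)^j\leq2^{-8}$, and take the $\Delta=16^j$ compositions of length $j$.
\end{proof}

The next lemma halves the length of a word. Its decoder is that of Z\'emor \cite{Zem01}, run on syndromes.

\begin{lemma}\label{lem:half}
Let $\X=\F_2^{2k}$. There is a linear map $\Sigma_0$ from $\Delta$-tuples to $\frac\Delta2$-tuples of functions $\X\to\F_2$ such that:
\begin{enumerate}[(a)]
\item $\Sigma_0$ is computable in time $O(|\X|)$, and $|\Sigma_0e|\leq\Delta|e|$.
\item Any $e$ with $|e|\leq2^{-13}\Delta|\X|$ can be recovered from $\Sigma_0e$ in time $O(|\X|)$.
\item If all input functions have degree at most $r$, then so do all output functions.
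\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear map $H_0:\F_2^\Delta\to\F_2^{\Delta/4}$ whose kernel has no nonzero vector of weight at most $\Delta/32$. A random linear map has this property with positive probability, because $h(1/32)<1/4$.

Form a bipartite graph on two copies of $\X$, in which the edge $(u,x)$ joins the left vertex $x$ to the right vertex $g_u(x)$. Given $e=(e_1,\dots,e_\Delta)$, write $e_u(x)$ on the edge $(u,x)$. The \emph{view} of a vertex is the vector on its edges. It is $(e_u(x))_u$ at the left vertex $x$, and $(e_u(g_u^{-1}x))_u$ at the right vertex $x$. Let $\Sigma_0e$ list the images of all views under $H_0$, which gives $\Delta/4$ functions on $\X$ for each side. Part (a) is immediate. Each output function is a sum of functions $e_u$ or of functions $e_u\circ g_u^{-1}$, which gives (c).

For (b), maintain an estimate $\hat e$, initially zero, together with the images under $H_0$ of the views of the residual $e+\hat e$. Work in rounds that alternate between the two sides. In a round, visit each vertex on the current side whose image is nonzero. If some vector of weight at most $\Delta/64$ has that image, add it to the view of $\hat e$ at this vertex. Stop when all images vanish.

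Views on one side are disjoint, and $H_0$ is injective on vectors of weight at most $\Delta/64$. So a round clears every residual view of at most that weight on its side. Let $A_i$ be the set of vertices on the side of round $i$ whose residual view is nonzero after that round. Then $|A_1|\leq64|e|/\Delta\leq|\X|/128$. A vertex of $A_{i+1}$ had more than $\Delta/64$ nonzero residual edges after round $i$, and all of them lead to $A_i$. If $|A_i|\leq|\X|/128$, Lemma~\ref{lem:mix} therefore gives
\[
\frac{|A_{i+1}|}{64}\leq\frac{|A_{i+1}|}{128}+2^{-8}\sqrt{|A_i||A_{i+1}|},
\]
that is, $|A_{i+1}|\leq|A_i|/4$. So the residual vanishes after $O(k)$ rounds. We keep the vertices with nonzero image in linked lists. Round $i+1$ then visits at most $\Delta|A_i|$ vertices at constant cost each, and the total time is $O(|\X|)$.
\end{proof}

Iterating gives any compression factor at the same linear cost.

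\begin{lemma}\label{lem:sketch}
There is an absolute constant $\kappa\geq1$ such that the following holds for all integers $K\geq2$ and $M=2^\mu\geq K^\kappa$. There are an integer $a<\mu$ with $2^a\leq K^\kappa$, and a linear map $\Sigma$ from $\F_2^M$ to $\Delta$-tuples of functions on $\F_2^{\mu-a}$ of total length at most $M/K$, such that:
\begin{enumerate}[(a)]
\item $\Sigma$ is computable in time $O(M)$, and $|\Sigma e|\leq K^\kappa|e|$.
\item Any $e$ with $|e|\leq M/K^\kappa$ can be recovered from $\Sigma e$ in time $O(M)$.
\item If $f\in\RM(r,\mu)$, then each component of $\Sigma f$ has degree at most $r$.
\end{enumerate}
The constants in the time bounds do not depend on $K$.
\end{lemma}

\begin{proof}
Put $\kappa=3\log\Delta+16$. Choose $j\in\{\lceil\log K\rceil,\lceil\log K\rceil+1\}$ so that $\mu-a$ is even, where $a:=j+\log\Delta$. Then $K\leq2^j\leq K^3$ and $2^a\leq K^{3+\log\Delta}$, so $\mu-a\geq2$. Fixing the first $a$ variables in all possible ways splits a word into $2^j\Delta$ functions on $\X=\F_2^{\mu-a}$, and does not raise the degree. Arrange these functions in groups of $\Delta$ and apply $\Sigma_0$ to each group. After $j$ such steps, $\Delta$ functions remain, of total length $M/2^j$. This defines $\Sigma$.

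Step $i$ costs $O(M/2^i)$, and every intermediate word has weight at most $\Delta^j|e|\leq K^{3\log\Delta}|e|$. This gives (a), and (c) follows from Lemma~\ref{lem:half}(c). For (b), note that $2^{13}(2\Delta)^j\leq K^\kappa$. So every intermediate word has weight at most
\[
\Delta^jM/K^\kappa\leq2^{-13}M/2^j=2^{-13}\Delta|\X|.
\]
Lemma~\ref{lem:half}(b) thus applies to every group, and we undo the steps in reverse order in total time $O(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Put $\kappa_0=2\kappa+2$. By \eqref{eq:sub} it suffices to decode $\RM(r,m)$. We receive $y=f+e$ with $f\in\RM(r,m)$ and $|e|\leq2^{m-r}/m^{\kappa_0}$. If $2^{m-r}<m^{\kappa_0}$, there are no errors and we return $y$.

Otherwise apply Lemma~\ref{lem:sketch} with $K=m$ and $M=2^m$, noting that $r<m-a$. Each component of $\Sigma y=\Sigma f+\Sigma e$ is a codeword of $\RM(r,m-a)$ in which the number of errors is at most
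\[
m^\kappa|e|\leq\frac{2^{m-a-r}}{m^2}<\frac{2^{m-a-r}}2.
\]
Lemma~\ref{lem:soft}(a) decodes all $\Delta$ components in total time $O(m\cdot M/K)=O(2^m)$. This reveals $\Sigma e$, and Lemma~\ref{lem:sketch}(b) recovers $e$.
\end{proof}

The same map can test many words at constant cost per bit, provided that few of them fail.

\begin{lemma}\label{lem:batch}
Let $K\geq\max\{2,\mu\}$, and let $M\geq K^\kappa$ be a power of two. Given $M$ words of length $N=2^\mu$, of which at most $M/K^\kappa$ lie outside $\RM(r,\mu)$, we can list those that lie outside in time $O(MN)$.
\end{lemma}

\begin{proof}
Let the words be the columns of an $N\times M$ matrix $A$. Let $H$ be the matrix of the syndrome map, and view $\Sigma$ from Lemma~\ref{lem:sketch} as a matrix with $M$ columns. Compute $A\Sigma^{\mathsf T}$ row by row, in time $O(MN)$. It has at most $M/K$ columns, so we can compute $HA\Sigma^{\mathsf T}$ in time $O(\frac MK\mu N)=O(MN)$. The rows of this matrix are the images under $\Sigma$ of the at most $N$ rows of $HA$. Those rows have weight at most $M/K^\kappa$, so Lemma~\ref{lem:sketch}(b) recovers $HA$ in time $O(MN)$. We list its nonzero columns.
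\end{proof}

\section{Decoding Tensor Reed-Muller Codes from Random Errors}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:lower} and the following more precise statement.

\begin{theorem}\label{thm:formal}
Fix $0<R<R_1<I(W)$. For large $n=2^m$, define:
\begin{itemize}
\item $m_1:=\lfloor\frac12\log m\rfloor$, with $r_1$ the least integer for which $\RM(r_1,m_1)$ has rate at least $R_1$;
\item $m_2:=\lceil\log^2m\rceil$ and $r_2:=\lceil m_2/2+m_2^{2/3}\rceil$;
\item $m_3:=m-m_1-m_2$, with $r_3$ the least integer for which $C:=\TRM(r_1,m_1;r_2,m_2;r_3,m_3)$ has rate at least $R$.
\end{itemize}
Then $C$ has length $n$, rate $R+o(1)$, and minimum distance $d$ given by
\begin{equation}\label{eq:dist}
\log d=\frac m2-\Big(\Phi^{-1}\big(R/R_1\big)+o(1)\Big)\frac{\sqrt m}2.
\end{equation}
Algorithm~\ref{alg} below runs in worst-case time $O(n)$. For every $c\in C$ sent over $W$, it returns $c$ except with probability at most $Z^{(1-O(1/\log\log n))d}$.
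\end{theorem}

We write $C_i=\RM(r_i,m_i)$, $n_i=2^{m_i}$ and $d_i=2^{m_i-r_i}$, so that $d=d_1d_2d_3$. Let $D_1$ and $B$ be given by Lemma~\ref{lem:table} for $C_1$, and put $\tau:=d_3/m^{\kappa_0}$.

The \emph{update rule} acts on a soft word of length $n_2$ as follows. Run Lemma~\ref{lem:soft}(a) for $C_2$ to get a codeword $\hat c$, and compute $\phi(\hat c)$. If $\phi(\hat c)>0$, replace the bits by $\hat c$ and all reliabilities by $\phi(\hat c)$. Otherwise keep the bits and set all reliabilities to $0$. This takes time $O(n_2m_2)$.

\begin{algorithm}\label{alg}
The input is an $n_1\times n_2\times n_3$ tensor of channel outputs. The whole procedure is stopped if it exceeds a sufficiently large constant times $n$ steps.
\begin{enumerate}
\item Build the table $D_1$. Replace each $1$-line by the codeword that the table returns, and give all its entries the returned reliability.
\item Apply Lemma~\ref{lem:batch}, with $K=m$, to the bits of the $n_1n_3$ two-lines. If a $2$-line is reported to lie in $C_2$ and all its reliabilities equal $B$, change them to $d_2B$. Apply the update rule to every other $2$-line.
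\item For each $3$-line, run the decoder of Theorem~\ref{thm:adv} for $C_3$ on its bits $y$. Let $y'$ be the output if it is within distance $\tau$ of $y$, and let $y'=y$ otherwise.
\item Apply Lemma~\ref{lem:batch}, with $K=m$, to the $n_1n_2$ words $y'$. For each $3$-line, output $y'$ if it is reported to lie in $C_3$. Otherwise output the result of Lemma~\ref{lem:soft}(a) on the soft $3$-line left by Step 2.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
The rates of $C_1$ and $C_2$ tend to $R_1$ and $1$. So $r_3$ exists, the rate of $C_3$ tends to $R/R_1$, and $C$ has rate $R+o(1)$. Equation \eqref{eq:dist} follows from \eqref{eq:clt}, since $m_1+m_2=o(\sqrt m)$. We will use the estimates
\begin{equation}\label{eq:sizes}
n_1\leq\sqrt m,\qquad d_1=m^{1/4\pm o(1)},\qquad d_2=m^{\omega(1)},\qquad n_2/d_2=m^{\omega(1)},\qquad n_3=n^{1-o(1)}.
\end{equation}
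In particular, both batches are large enough for Lemma~\ref{lem:batch}.

Fix the transmitted codeword $c$. Unless stated otherwise, scores are taken against $c$, and $\phi(c)$ refers to the restriction of $c$ to the line under discussion. A \emph{block} is the set of entries with a given third index $x$. Call a $1$-line \emph{bad} unless $D_1$ returns the correct codeword with reliability $B$. By Lemma~\ref{lem:table}, the $1$-lines are bad independently, each with probability at most
\[
\varepsilon:=Z^{d_1/(2m_1)}=2^{-m^{1/4\pm o(1)}}.
\]

\medskip\noindent\textbf{An idealized second step.}
Let Step $2^*$ apply the update rule to \emph{every} $2$-line. If the bits of a line form a codeword $\hat c\in C_2$ and its reliabilities all equal $B$, then $\phi(\hat c)=d_2B>0$. So the shortcut in Step 2 agrees with the update rule, and Steps 2 and $2^*$ coincide whenever the test in Step 2 answers correctly. Step $2^*$ treats different blocks independently. The update rule has two properties.
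\begin{enumerate}[(i)]
\item \emph{It changes fewer than $d_2$ bits of the line.} Indeed, the changed positions have nonpositive scores against $\hat c$, while $\phi(\hat c)>0$.
\item \emph{Every score after the update is at least the value of $\phi(c)$ before it. If that value is positive, all bits become correct.} If $\phi(c)>0$, this is Lemma~\ref{lem:soft}(a). Suppose that $\phi(c)\leq0$. If $\phi(\hat c)\leq0$, the new scores are $0$. Otherwise $\hat c$ differs from $c$ on a set $T$ of at least $d_2$ positions, and the new scores are at least
\[
-\phi(\hat c)\geq-\sum_{i\in T}s_i(\hat c)=\sum_{i\in T}s_i(c)\geq\phi(c).
\]
\end{enumerate}
We consider three events, defined in terms of Steps 1 and $2^*$.
\begin{itemize}
\item[$E_1$:] At most $n_3/m^\kappa$ blocks contain a bad $1$-line.
\item[$E_2$:] After Step $2^*$, the whole tensor has at most $\tau n_1n_2/m^\kappa$ wrong bits.
\item[$E_3$:] After Step $2^*$, every $3$-line has $\phi(c)>0$ and fewer than $d_3-\tau$ wrong bits.
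\end{itemize}

\medskip\noindent\textbf{The three events imply success in linear time.}
Step 1 takes time $2^{O(n_1)}+O(n)=O(n)$. In a block with no bad $1$-line, every $2$-line is a codeword with all reliabilities equal to $B$. So under $E_1$, at most a fraction $m^{-\kappa}$ of the $2$-lines are not of this form. The test in Step 2 is therefore correct, and Step 2 coincides with Step $2^*$. It takes time $O(n)+O(nm_2/m^\kappa)=O(n)$.

Step 3 always takes time $O(n)$. Since $\tau\leq d_3/m_3^{\kappa_0}$, it sets $y'$ to the correct codeword on each $3$-line with at most $\tau$ wrong bits. Under $E_2$, at most a fraction $m^{-\kappa}$ of the $3$-lines have more wrong bits than this. So the test in Step 4 is correct, and Step 4 takes time $O(n)+O(nm/m^\kappa)=O(n)$. All reliabilities, including those inside the recursion of Lemma~\ref{lem:soft}, have $O(\log n)$ bits.

Finally, assume $E_3$ as well. A word $y'$ that passes the test is a codeword of $C_3$ at distance less than $\tau+(d_3-\tau)=d_3$ from the transmitted line, so it equals that line. The remaining lines are decoded correctly by Lemma~\ref{lem:soft}(a). It remains to bound the probability that each event fails.

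\medskip\noindent\textbf{The event $E_1$.}
A block contains a bad $1$-line with probability at most $n_2\varepsilon$. By Lemma~\ref{lem:tail}(a) and \eqref{eq:sizes},
\[
\Pr[E_1\text{ fails}]\leq\big(e\,m^\kappa n_2\varepsilon\big)^{n_3/m^\kappa}\leq2^{-n^{1-o(1)}}=o(Z^d).
\]

\medskip\noindent\textbf{The event $E_2$.}
Let $b_x$ be the number of bad $1$-lines in block $x$, and put $b'_x=b_x\mathbf 1\{b_x\geq d_2/2\}$. If $b_x<d_2/2$, then each $2$-line in the block has $\phi(c)\geq B(d_2-2b_x)>0$ after Step 1, so it becomes correct by (ii). Otherwise, (i) shows that each $2$-line in the block ends with at most $b_x+d_2\leq3b_x$ wrong bits. The total number of wrong bits is thus at most $3n_1\sum_xb'_x$.

The variables $b'_x$ are independent. Since $2n_2\varepsilon\leq1/2$ and $d_2=m^{\omega(1)}$,
\[
\E2^{b'_x}\leq1+\sum_{k\geq d_2/2}(2n_2\varepsilon)^k\leq1+2^{1-d_2/2}\leq1+\frac1{n_3}.
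\]
Put $\Gamma=\tau n_2/(3m^\kappa)$. Markov's inequality gives
\[
\Pr[E_2\text{ fails}]\leq\Pr\Big[\sum_xb'_x>\Gamma\Big]\leq e\cdot2^{-\Gamma}.
\]
By \eqref{eq:sizes}, the ratio $\Gamma/d=n_2/(3m^{\kappa+\kappa_0}d_1d_2)$ tends to infinity. So this probability is also $o(Z^d)$.

\medskip\noindent\textbf{The event $E_3$.}
After Step 1, the score of an entry is at least the variable $s$ that Lemma~\ref{lem:table} assigns to its $1$-line. The entries of a $2$-line lie in distinct $1$-lines. Their scores $s_i$ are therefore independent, with
\[
\E2^{-s_i/2}\leq\zeta_1:=3Z^{d_1(1-1/m_1)}.
\]
By (ii) and Lemma~\ref{lem:soft}(b), every score $s_i$ after Step $2^*$ satisfies
\[
\E2^{-s_i/2}\leq\zeta_2:=2(n_2\zeta_1)^{d_2}.
\]
Since $m_2=o(d_1/m_1)$ and $m=o(d_2)$, we have $n_3\zeta_2=Z^{d_1d_2(1-O(1/m_1))}$.

The entries of a $3$-line lie in distinct blocks, so their scores are again independent. By Lemma~\ref{lem:soft}(b) and Markov's inequality, a given $3$-line has $\phi(c)\leq0$ with probability at most $2(n_3\zeta_2)^{d_3}$. A wrong bit has nonpositive score, so each bit is wrong with probability at most $\zeta_2$, independently along the line. Lemma~\ref{lem:tail}(a) and a union bound over the $3$-lines now give
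\[
\Pr[E_3\text{ fails}]\leq n_1n_2\Big(2(n_3\zeta_2)^{d_3}+(n_3\zeta_2)^{d_3-\tau}\Big)\leq Z^{d(1-O(1/m_1))}.
\]
Since $m_1=\Theta(\log\log n)$, adding the three bounds completes the proof.
\end{proof}

\begin{remark}
The code depends on the channel only through the requirement $R_1<I(W)$. As $R_1$ approaches $I(W)$, the coefficient of $\sqrt m$ in \eqref{eq:dist} approaches the one in the expansion of $\log\log(1/P_e)$ for polar codes with error probability $P_e$ \cite{HMTU13}.
\end{remark}

\begin{remark}
The analysis of the decoder uses no property of $r_3$ beyond $d_3\leq n^{0.9}$. By \eqref{eq:sub}, we may therefore replace $C_3$ by any Tensor Reed-Muller code in $m_3$ variables with distance at most $n^{0.9}$. Linear time and the optimal exponent are thus available for every $t\geq3$.
\end{remark}

\subsection{Two Factors}\label{sec:two}

We do not know whether polynomial time is possible with $t\leq2$. The optimal exponent can be reached with two factors at a higher cost.

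\begin{proposition}
For $0<R<I(W)$ and large $n=2^m$, there is a code $\TRM(r_1,m_1;r_2,m_2)$ of length $n$, rate $R+o(1)$ and distance $d=n^{1/2\pm o(1)}$ that can be decoded in time $2^{(\log n)^{2+o(1)}}$ with error probability at most $Z^{(1-o(1))d}$.
\end{proposition}

\begin{proof}
Take $m_1=\lceil2\log m+(\log m)^{2/3}\rceil$ and $m_2=m-m_1$. Choose $r_1$ as in Theorem~\ref{thm:formal}, and let $r_2$ be least such that the total rate is at least $R$. By \eqref{eq:clt}, we have $n_1=m^{2+o(1)}$, $d_1=\omega(m)$ and $d=n^{1/2\pm o(1)}$. Apply Lemma~\ref{lem:table} to the $1$-lines and then Lemma~\ref{lem:soft}(a) to the $2$-lines. This takes time $2^{O(n_1)}+O(n\log n)$. By Lemma~\ref{lem:soft}(b), it fails with probability at most $2n_1\big(3n_2Z^{d_1(1-1/m_1)}\big)^{d_2}=Z^{(1-o(1))d}$.
\end{proof}

Shortening the first factor until exhaustive search is efficient runs into the problem of decoding long Reed-Muller codes.

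\begin{proposition}\label{prop:barrier}
Let $p\in(0,\frac12)$ be rational, and let $C_1,C_2$ be Reed-Muller codes, with $d_1=d_{\min}(C_1)$. Suppose that $C_1\otimes C_2$, of length $n$, can be decoded on $\mathrm{BSC}(p)$ in time $T$ with error probability at most $\varepsilon$ for every codeword. Then $C_2$ can be decoded on $\mathrm{BSC}(q)$, where $q=p^{d_1}/(p^{d_1}+(1-p)^{d_1})$, by a randomized algorithm with expected time $T+\mathrm{poly}(n)$ and error probability at most $\varepsilon$.
\end{proposition}

\begin{proof}
For a bit $b$, let $P_b$ be the output law of $\mathrm{BSC}(p)$ on $d_1$ copies of $b$. All likelihood ratios between $P_0$ and $P_1$ are at least $q/(1-q)$. Hence $P'_b:=((1-q)P_b-qP_{1-b})/(1-2q)$ is a probability distribution, and $(1-q)P'_b+qP'_{1-b}=P_b$. It is invariant under permutations of the coordinates, so it can be sampled in expected polynomial time.

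Let $w\in C_1$ be a monomial of weight $d_1$, and let $y$ be the output of $\mathrm{BSC}(q)$ on $c\in C_2$. Fill the $j$-th $1$-line of a tensor with a sample of $P'_{y_j}$ on the support of $w$, and with independent $p$-biased bits elsewhere. This tensor is distributed as the output of $\mathrm{BSC}(p)$ on $w\otimes c$, so decoding it reveals $c$.
\end{proof}

If $C_1$ has constant rate and length at most $(\log n)^{2-\Omega(1)}$, then $d_1=o(\log n)$ and $q=n^{-o(1)}$. A polynomial-time decoder for such a product of constant rate would therefore correct $n^{1-o(1)}$ random errors in a Reed-Muller code whose rate is bounded away from zero. This is beyond the algorithms we know of, such as that of \cite{SSV17}. Proposition~\ref{prop:barrier} is not an impossibility result, and the cases $t=1$ and $t=2$ remain open.

\end{document}
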